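\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cCFL}{\mathcal{C\!F\!L}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\HFLh}{\widehat{\mathit{HFL}}}
\newcommand{\HFKh}{\widehat{\mathit{HFK}}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\renewcommand{\d}{\partial}

\title[Link Floer homology of L-space links]{Alexander polynomials do not determine the link Floer homology of L-space links}
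\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Floer complexes of L-space knots, plumbed L-space links and 2-component L-space links are determined by Alexander polynomials. We prove that this fails for general L-space links, already for the graded vector space $\HFLh$. It also fails for the Heegaard Floer homology of surgeries. Along the way, we show that every closed oriented 3-manifold is integral surgery on an L-space link, and that every separating genus two mutation is induced by a Conway mutation of such a link.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A link $L\subset S^3$ is an \emph{L-space link} if all of its sufficiently positive integral surgeries are L-spaces. For such a link, the homology of the link Floer complex $\cCFL(L)$ is encoded by the $H$-function $H_L$. Gorsky and N\'emethi \cite{GN} showed that $H_L$ carries the same information as the linking numbers together with the multivariable Alexander polynomials of the sublinks of $L$.

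A basic problem is to decide whether these data determine the Floer theory of $L$. For knots they do, by a theorem of Ozsv\'ath and Szab\'o \cite{OSlens}. They determine $\mathit{HFL}^-(L)$ when $L$ has at most three components \cite{Dawra}, and they determine $\HFLh(L)$ and the Floer homology of surgeries when $L$ has two components \cite{BLiu,YLiu}. They determine all of $\cCFL(L)$ when $L$ is plumbed \cite{BLZ} or has two components \cite{CZZ1}. Most recently, Chen, Zemke and Zhou \cite{CZZ2} computed the link surgery bimodule of a 2-component L-space link from $H_L$, given a $U$-equivariant model.

The results of \cite{BLZ,CZZ1} are proven by showing that $\cCFL(L)$ is a free resolution of its homology. Hendricks, Stoffregen and Zemke \cite{HSZ} found that the complex of the Borromean rings is instead the unique non-trivial deformation of this resolution. Their work leaves open whether some other recipe produces $\cCFL(L)$, or at least $\HFLh(L)$, from $H_L$. In this article, we show that there is none.

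\begin{thm}\label{thm:main}
There are non-split L-space links $L,L'\subset S^3$, with the same linking numbers and the same $H$-function, and an Alexander grading $\mathbf{s}$ such that
\[
\dim \HFLh(L,\mathbf{s})\neq \dim \HFLh(L',\mathbf{s}).
\]
\end{thm}

In particular, corresponding sublinks of $L$ and $L'$ have the same Alexander polynomials, and $\cCFL(L)$ and $\cCFL(L')$ have isomorphic homology modules, but the two complexes are not graded homotopy equivalent.

The proof has two parts. The first shows that L-space links are flexible enough to carry any genus two mutation. Recall that such a mutation cuts a 3-manifold along a closed genus two surface and reglues by the hyperelliptic involution.

\begin{thm}\label{thm:realize}
Let $J$ be a possibly empty link in a closed, connected, oriented 3-manifold $Y$, and let $(Y',J')$ be its mutant along a separating genus two surface disjoint from $J$. Then there are Conway mutant L-space links $L,L'\subset S^3$, with the same linking numbers and the same $H$-function, with the following property. Surgery on corresponding sublinks of $L$ and $L'$, with the same integral framing, turns the remaining components into $(Y,J)$ and $(Y',J')$.
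\end{thm}

\begin{cor}\label{cor:KT}
There are L-space links $K_1\cup\cdots\cup K_n\cup J$ and $K_1'\cup\cdots\cup K_n'\cup J'$, with the same linking numbers and the same $H$-function, and integers $r_1,\dots,r_n$ such that surgery on the first $n$ components gives $S^3$, turning $J$ into the Kinoshita--Terasaka knot and $J'$ into the Conway knot.
\end{cor}

These knots have genus 2 and 3, so their 0-surgeries have different $\Spinc$-graded Floer homology. Hence the link surgery complex \cite{MO} of an L-space link is not determined by its $H$-function, and the main theorem of \cite{CZZ2} has no analog for arbitrarily many components.

The second part shows that surgeries on a link can be seen in $\HFLh$ of its satellites. Consider the following moves on a component $K$, with framing $\lambda$, of an integrally framed link:
\begin{enumerate}
\item[(R)] Raise the framing of $K$ by 1.
\item[(P)] Replace $K$ by two parallel copies along its framing, each with framing $\lambda$.
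\item[(M)] Add a meridian of $K$ with framing 1, and raise the framing of $K$ by 1.
\end{enumerate}
A \emph{descendant} of a framed link is the result of finitely many of these moves. The descendants of an L-space link with large framing are again L-space links.

\begin{thm}\label{thm:detect}
Let $L=K_1\cup\cdots\cup K_n\cup J$ and $L'=K_1'\cup\cdots\cup K_n'\cup J'$ be links in $S^3$ with the same linking numbers and framings, where $J$ is a non-empty sublink. Write $\lambda_i$ for the framing of $K_i$, and let $r_i<\lambda_i$ be integers for which surgery on $K_1\cup\cdots\cup K_n$ is a rational homology sphere. Suppose that corresponding descendants of $L$ and $L'$ always have the same Alexander graded $\HFLh$. Then $J$ and $J'$, viewed in the surgered manifolds, have the same $\HFLh$ in corresponding relative $\Spinc$ structures.
\end{thm}

\begin{rem}
The proof of Theorem~\ref{thm:realize} builds on the surgery presentations of Matveev and Polyak \cite{MP}, and on Agol's theorem that alternating chainmail links are L-space links. From these, Agol \cite{Agol} deduced that every 3-manifold is surgery on a \emph{generalized} L-space link. The link between Conway mutation and genus two mutation is due to Ruberman \cite{Rub}. The proof of Theorem~\ref{thm:detect} uses the immersed curves of Hanselman, Rasmussen and Watson \cite{HRW1,HRW2}. Our computations are modeled on the merge operation of Hanselman and Watson \cite{HW}, though our inputs are not of the type covered by their formula. Sutures of half-integral slope play a role similar to the one they play in Li and Ye's large surgery formula \cite{LY}.
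\end{rem}

\begin{rem}
Our links have many components, and the proof does not identify which pair of descendants satisfies Theorem~\ref{thm:main}. We do not know the smallest possible number of components.
\end{rem}

\section{Heegaard Floer background}

We work over $\bF=\Z/2$. Links are oriented and have ordered components.

\subsection{L-space links}

Write $\tau_L$ for the symmetrized Alexander polynomial $\Delta_L$ if $L$ has at least two components, and for $\Delta_L/(1-t^{-1})$ if $L$ is a knot. The function $H_L$ is defined on the lattice $\bH(L)$ of Alexander gradings. It vanishes when all coordinates are large, and
\begin{equation}\label{eq:steps}
H_L(\mathbf{s}-e_i)-H_L(\mathbf{s})\in\{0,1\}.
\end{equation}
If $L$ is an L-space link, then $H_L(\mathbf{s})$ is a finite signed sum of coefficients of the $\tau_{L_0}$, for sublinks $L_0\subset L$. Which coefficients appear depends only on $\mathbf{s}$ and the linking numbers. See \cite[Theorem 2.2.11]{GN} and \cite{BG}.

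\begin{define}
Two links are \emph{Alexander equivalent} if they have the same linking numbers, and corresponding sublinks have the same $\tau$ modulo 2.
\end{define}

\begin{lem}\label{lem:mod2}
Alexander equivalent L-space links have the same $H$-function.
\end{lem}
\begin{proof}
The difference of the two $H$-functions is even. By~\eqref{eq:steps}, it changes by at most 1 between adjacent lattice points, so it is constant. It vanishes when all coordinates are large.
\end{proof}

\begin{lem}\label{lem:interval}
Let $M$ have torus boundary, and let $I$ be a closed interval of slopes whose endpoints have distance one. If every filling in $I$ is a rational homology sphere, and the two endpoints give L-spaces, then every filling in $I$ is an L-space.
\end{lem}
\begin{proof}
The order of $H_1$ of the filling is the absolute value of a linear function of the filling curve, and this function does not change sign on $I$. Hence the order is additive under Farey sums in $I$, and we apply \cite[Proposition 2.1]{OSlens} repeatedly.
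\end{proof}

\subsection{Sutures and $\Spinc$ structures}

By a \emph{sutured torus} we mean a boundary torus carrying two parallel sutures of some slope. If all boundary components of $X$ are sutured tori, then $\SFH(X)$ is defined \cite{Juh1}. For a link exterior with meridional sutures it is $\HFLh$.

A \emph{relative $\Spinc$ structure} on a manifold $X$ bounded by tori is a homology class of non-vanishing vector fields which are translation invariant along $\d X$. These form a torsor over $H_1(X)$, and they glue equivariantly along tori \cite{Tur}. After fixing a homotopy of vector fields on the torus for each suture slope, we regard $\SFH(X)$ as graded by relative $\Spinc$ structures.

Suppose that $L$ and $L'$ have the same linking numbers. Meridians and longitudes identify the boundaries and the first homology groups of their exteriors. Since the latter are torsion free, Chern classes then identify the relative $\Spinc$ structures. If we glue the same manifolds to some boundary tori of both exteriors, we obtain induced identifications, which are compatible with further gluing. We call two manifolds obtained in this way, with the same sutures, a \emph{corresponding pair}. If all of their boundary tori are sutured, we say that they \emph{match} if $\SFH$ has the same dimension in corresponding relative $\Spinc$ structures.

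\subsection{Immersed curves}

A \emph{piece} is a compact, connected, oriented 3-manifold $X$ whose boundary consists of a distinguished torus $T$ and some number of sutured tori. Write $(X;h)$ for $X$ with sutures of slope $h$ added on $T$.

We work in the punctured plane $H_1(T;\R)\setminus H_1(T;\Z)$. Given a slope $h$, we call the lattice lines parallel to $h$ \emph{rows}. The punctures divide the rows into \emph{segments}. The rows cut a curve into \emph{strands}, which join consecutive rows, and \emph{caps}, which return to the same row. We always pull curves into minimal position, so that the two ends of a cap lie on different segments. Points and strands are counted with the rank of the local system.

\begin{prop}\label{prop:curves}
To a piece $X$ and a relative $\Spinc$ structure $\xi$, there is associated an oriented immersed multicurve with local systems $\Gamma(X,\xi)$ in the punctured plane, with the following properties.
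\begin{enumerate}
\item Changing $\xi$ by a class in $H_1(T)$ translates the curve. The curve is invariant under $\ker(H_1(T)\to H_1(X))$, and is compact modulo this group. For a solid torus it is a straight line with the slope of the meridian.
\item For any slope $h$, the segments are labeled equivariantly by the gradings of $\SFH(X;h)$ in the $H_1(T)$-orbit of $\xi$. The points of $\Gamma(X,\xi)$ on a segment form a basis of the corresponding summand, and their signs give the relative $\Z/2$-grading.
\item Let $X_0\cup_T X_1$ have non-empty boundary, and suppose that the map from $H_1(T)$ to $H_1(X_0)\oplus H_1(X_1)$ is injective. Identify the two planes by the negative of the gluing map. Then
\[
\dim \HF\big(\Gamma(X_0,\xi_0),\Gamma(X_1,\xi_1)\big)=2\dim\SFH(X_0\cup X_1,\xi_0\cup\xi_1).
\]
\end{enumerate}
\end{prop}
\begin{proof}
Regard $T$, minus a disk containing one arc of suture, as a bordered boundary. Zarev \cite{Zar} associates to $X$ a type-$D$ structure over the torus algebra, with $\Spinc$ and $\Z/2$-gradings as in the ordinary bordered theory. By his pairing theorem, the generators of a reduced model compute $\SFH(X;h)$ for the two parametrizing slopes. Likewise, the tensor product for $X_0$ and $X_1$ computes $\SFH$ of $X_0\cup X_1$ with a ball removed. This is $\SFH(X_0\cup X_1)\otimes\bF^2$ by \cite[Proposition 9.15]{Juh1}.

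The passage from type-$D$ structures to curves in \cite[Theorem 5]{HRW1} is algebraic. So is its compatibility with reparametrization, tensor products and gradings \cite{HRW1,HRW2}. These results apply to any \emph{extendable} type-$D$ structure, so it remains to prove extendability in the presence of sutured tori.

Let $V_0\oplus V_1$ be a reduced model, with $\delta^1=\sum\rho_I\otimes D_I$. Form the complex $C=C_0\oplus\cdots\oplus C_3$, where $C_i=V_{i\bmod 2}$, and the differential $\d$ has component $D_{i+1,\dots,j}$ from $C_i$ to $C_j$ for $i<j$. An extension adds terms indexed by the words containing $\rho_0$ exactly once. There is one such word $\rho_{i+1,\dots,3,0,1,\dots,j}$ for each pair $(i,j)$, so the added terms form an arbitrary endomorphism $\eta$ of $C$. The relation required of an extension reads $\d\eta+\eta\d=\mathrm{id}$. Thus we must show that $C$ is acyclic.

Consider the genus one bordered diagram whose only beta circle is parallel to the boundary, with a puncture in the region not meeting the boundary. It is nice, and has four generators $x_0,\dots,x_3$. The only actions by non-idempotents are $m_2(x_i,\rho_{i+1,\dots,j})=x_j$. Its tensor product with our type-$D$ structure is therefore $C$. The glued diagram represents $X$ with two nested contractible sutures on $T$. The annulus between them is compressible, so the sutured Floer homology vanishes \cite[Propositions 9.15 and 9.18]{Juh1}.
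\end{proof}

We will also use that the Floer homology of a compact curve with a line between two consecutive rows has dimension equal to the number of strands joining these rows.

\begin{define}
Let $M$ and $M'$ be a corresponding pair of pieces. A curve $\Gamma$ is \emph{good} for this pair if
\[
\dim\HF(\Gamma(M,\xi),\Gamma)=\dim \HF(\Gamma(M',\xi'),\Gamma)
\]
for all corresponding $\xi$ and $\xi'$.
\end{define}

Translates of good curves are good. If $\Gamma_1\sqcup\Gamma_2$ and $\Gamma_1$ are good, then so is $\Gamma_2$. Whenever Proposition~\ref{prop:curves}(3) applies, $M\cup X$ and $M'\cup X$ match if and only if all of the curves of $X$ are good.

\section{Chainmail links and mutation}

In this section, we prove Theorem~\ref{thm:realize} and Corollary~\ref{cor:KT}.

\subsection{The links $L(G)$}

Let $G$ be a finite graph without loops in an equatorial sphere $S^2\subset S^3$. Thicken each vertex $v$ to a disk in $S^2$ with boundary $K_v$. For each edge $e$, take a small disk perpendicular to $S^2$ which contains $e$ and meets each of the two adjacent vertex circles once. Call its boundary $C_e$. The circles $K_v$ and $C_e$ form the \emph{flat link} of $G$.

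Given weights $\nu(v)\in\Z$ and $w(e)\in\Q$, write $M(G)$ for the surgery with coefficients $\nu(v)$ on $K_v$ and $-1/w(e)$ on $C_e$. We sometimes \emph{mark} vertices. The circles of marked vertices are not surgered, and they form a link in $M(G)$.

Define $L(G)$ from the flat link by inserting a right-handed full twist in the two strands through each $C_e$, and then adding a meridian $C_e'$ to each $C_e$. By a slam dunk and a Rolfsen twist, surgery on $L(G)$ with integral framings $b_v$, $b_e$ and $b_e'$ is $M(G)$, with
\begin{equation}\label{eq:weights}
\nu(v)=b_v-\deg(v)\qquad\text{and}\qquad w(e)=1-\frac{1}{b_e-1/b_e'}.
\end{equation}
The weights $w(e)=1,0,-1$ are given by $(b_e,b_e')=(0,0),(2,1),(1,2)$, respectively.

\begin{lem}\label{lem:LG}
The link $L(G)$ is an L-space link.
\end{lem}
\begin{proof}
By~\eqref{eq:weights}, it suffices to show that $M(G)$ is an L-space if $\nu(v)>0$ and $0\le w(e)\le 1$ for all $v$ and $e$. Let $\beta_e$ be the vector of linking numbers of $C_e$ with the vertex circles. Then $H_1(M(G);\Q)$ is presented by
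\[
\mathrm{diag}(\nu)+\sum_e w(e)\beta_e\beta_e^T,
\]
which is positive definite. An edge of weight 0 can be erased, and Agol \cite[Theorem 3.2]{Agol} proves that $M(G)$ is an L-space if all $\nu(v)>0$ and all $w(e)=1$. This gives the claim for weights in $\{0,1\}$. The slopes $\infty$ and $-1$ have distance one, so the general case follows from Lemma~\ref{lem:interval}, applied to one edge at a time.
\end{proof}

\subsection{Flips}

Suppose that $L$ meets a ball in a tangle $A$ with four ends, whose two arcs belong to different components of $L$. Let $\kappa$ be the rotation of the ball by $\pi$ which exchanges the two ends of each arc. Write $A^*$ for $\kappa(A)$ with all orientations reversed. We call the Conway mutation which replaces $A$ by $A^*$ a \emph{flip}.

Zibrowius \cite{Zib} proves that mutation preserves the multivariable Alexander polynomial once the variables of the two arcs are identified. We use his state sums to see that no identification is needed for flips.

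\begin{lem}\label{lem:flip}
Links related by a flip are Alexander equivalent.
\end{lem}
\begin{proof}
A flip preserves the signs of crossings, and hence the linking numbers.

Write $L=A\cup B$, and choose connected diagrams for both tangles. Mark one of the four ends, and let $t$ be the variable of its component. Set $D(L)=(t^{1/2}-t^{-1/2})\Delta_L$, reduced modulo 2. This polynomial is a sum over Kauffman states, which are matchings of the crossings with the regions not adjacent to the mark. Each state contributes a product of monomials determined locally at the crossings \cite{Zib}.

If $A$ has $c$ crossings, then it has $c-1$ interior regions, and similarly for $B$. Exactly two regions which are not adjacent to the mark meet the Conway circle. Hence each state gives one of them to $A$ and the other to $B$, and we obtain a formula
\[
D(A\cup B)=f(A)g(B)+g(A)f(B).
\]

Let $B_0$ be the trivial tangle which closes up each arc of $A$, and let $B_1$ be obtained by clasping its two arcs. Both are preserved up to isotopy by the extension of $\kappa$ to $S^3$. Therefore $A^*\cup B_i$ is isotopic to $A\cup B_i$ with all orientations reversed, and so $D(A^*\cup B_i)=D(A\cup B_i)$.

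Pairing with a trivial inner tangle and with a clasp shows that the two vectors $(f(B_i),g(B_i))$ are linearly independent, since $D$ vanishes on the unlink and not on the Hopf link. Thus $f(A^*)=f(A)$ and $g(A^*)=g(A)$, which gives $D(A^*\cup B)=D(L)$.

The same argument treats every sublink containing both arcs. A sublink containing at most one arc is a connected sum or split union of a link inside the ball and a link outside it. The flip reverses the first of these, which does not change its Alexander polynomial modulo 2.
\end{proof}

\subsection{Graphs in a disk}

Let $\mathbb{D}\subset S^2$ be a round disk, and let $B$ be the ball having $\mathbb{D}$ as its equatorial disk. We consider weighted graphs $G\subset\mathbb{D}$ with $w(e)=\pm1$, which have $g$ \emph{terminal} vertices $v_1,\dots,v_g$ centered on $\d\mathbb{D}$, in this order.

The terminal circles meet $B$ in arcs. We frame the $i$th arc by adding $\nu(v_i)$ twists to its planar framing. Let $X(G)$ be obtained from $B$ by drilling out these arcs and performing the surgeries on the closed components. The framings identify $\d X(G)$ with a fixed surface $F_g$, namely $\d B$ with $g$ tubes attached.

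\begin{lem}\label{lem:handlebody}
Every oriented handlebody with boundary parametrized by $F_g$ is of the form $X(G)$.
\end{lem}
\begin{proof}
This is essentially due to Matveev and Polyak \cite{MP}. Let $m_i$ be the meridian of the $i$th tube. Let $l_i$ be the framing arc of that tube, closed up along $\d\mathbb{D}$. Let $d_i\subset\d B$ enclose the adjacent feet of the $i$th and $(i+1)$st tubes. The Dehn twists along these curves generate the mapping class group of $F_g$ \cite{Lic}. The graph with only terminals and no edges gives a handlebody. Hence it suffices to show that we can change the parametrization of any $X(G)$ by either twist along any of these curves.

A twist along $m_i$ is obtained by changing $\nu(v_i)$ by $\pm1$. A twist along $d_i$ is obtained by adding an edge $e$ from $v_i$ to $v_{i+1}$, parallel to $\d\mathbb{D}$, since $C_e$ is then a push-in of $d_i$.

For $l_i$, enlarge $\mathbb{D}$ so that $v=v_i$ becomes an interior vertex. Join it by an edge $e$ to a new terminal of weight 0. Slide the new terminal arc over $K_v$, using the planar band along $e$. The arc now follows the $\nu(v)$-framed push-off of $K_v$, and $C_e$ has become a meridian of $K_v$. Blowing down $C_e$ changes the coefficient of $K_v$ to $\nu(v)+w(e)$. Apart from $K_v$, we have recovered the framed tangle of $G$. The circle $K_v$ is a push-in of $l_i$, with surface framing $\nu(v)$. Surgery on it therefore gives a twist along $l_i$, whose sign is determined by $w(e)=\pm1$.
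\end{proof}

\begin{lem}\label{lem:genus2}
Let $Z$ be a compact, connected, oriented 3-manifold with boundary parametrized by $F_2$, and let $J\subset Z$ be a link. Then $(Z,J)$ is given by a marked graph with two terminals.
\end{lem}
\begin{proof}
Split the exterior of $J$ as $H\cup W$, where $H$ is a handlebody of genus $g$, and $W$ is a compression body whose negative boundary is the whole boundary of the exterior.

Given a graph with $g$ terminals, enlarge the disk so that $v_3,\dots,v_g$ become interior vertices, and mark $|J|$ of them. Closing up the $i$th arc attaches a 2-handle along the curve enclosing the feet of the $i$th tube. This splits off a boundary torus, which is filled along $l_i$ if $v_i$ is unmarked. So the exterior of the marked link is $X(G)\cup W_0$, where $W_0$ is a compression body independent of $G$. It has positive boundary $F_g$, and its negative boundary consists of $F_2$ and $|J|$ tori.

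Any orientation preserving identification of the negative boundaries of $W_0$ and $W$ extends to a diffeomorphism $W_0\to W$. Choose one which is the given parametrization on $F_2$, and which sends the curves $m_i$ on the tori to meridians of $J$. The extension parametrizes $\d H$, and we apply Lemma~\ref{lem:handlebody}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:realize} and Corollary~\ref{cor:KT}}

\begin{proof}[Proof of Theorem~\ref{thm:realize}]
Divide $S^2$ into hemispheres $\mathbb{D}_1$ and $\mathbb{D}_2$, and center vertices $u$ and $v$ at antipodal points of their common boundary. Given graphs $G_i\subset\mathbb{D}_i$ with these terminals, form $G=G_1\cup G_2$ by adding the weights at $u$ and at $v$. Surgery on $K_u$ glues the two tubes at $u$ to each other, matching their framing arcs, and similarly at $v$. Hence $M(G)=X(G_1)\cup X(G_2)$, with a gluing map independent of the graphs. By Lemma~\ref{lem:genus2}, we can choose $G_1$ and $G_2$ so that this is the given splitting of $(Y,J)$. By adding edges of weight 0, we may assume that both graphs are connected.

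Let $\kappa$ be the rotation by $\pi$ of the first ball about the diameter through $u$ and $v$. It carries the framed tangle of $G_1$ to that of the reflection $\bar G_1$ of $G_1$ in this diameter. On $F_2$, it is an involution with two fixed points on the sphere and two on each tube, so it is the hyperelliptic involution. Hence $G'=\bar G_1\cup G_2$ presents $(Y',J')$.

The links $L(G)$ and $L(G')$ are related by a flip, and~\eqref{eq:weights} gives the required integral framing. They are L-space links by Lemma~\ref{lem:LG}. They have the same linking numbers and $H$-function by Lemmas~\ref{lem:flip} and~\ref{lem:mod2}.
\end{proof}

Since $G$ is connected, so is the graph of non-zero linking numbers of $L(G)$.

\begin{proof}[Proof of Corollary~\ref{cor:KT}]
It suffices to recall why the two knots are genus two mutants; compare \cite{Rub,DGST}. They are Conway mutants along a $(2,-3)$ pretzel tangle. Of the three rotations of the Conway sphere, the one which exchanges the two ends of each arc of this tangle is a symmetry of the tangle. Hence either of the other two rotations produces the mutant. The complementary tangle connects the four ends differently, so one of these two rotations exchanges the ends of each of its arcs. This rotation extends over tubes around those arcs as a hyperelliptic involution of the resulting genus two surface. Mutation along that surface is the given Conway mutation.
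\end{proof}

\section{Descendants}

In this section, we show that descendants preserve the properties established above, and we prove Theorem~\ref{thm:detect}.

\subsection{Coordinates}

Let $K$ be a framed component, with meridian $\mu$ and framing curve $\gamma$. We say that $a\mu+\gamma$ has \emph{relative slope} $a$. Thus the meridian has relative slope $\infty$.

Let $P_m$ be the product of a circle with a planar surface, with boundary tori $T,T_1,\dots,T_m$. Write $h$ for the circle fiber, and $\delta,\delta_1,\dots,\delta_m$ for the boundary curves of a section, oriented so that $\delta=\sum\delta_i$ in homology. We use coordinates $(x,y)$ for $xh+y\delta$, and we assign this class the \emph{slope} $\theta=x/y$. We define slopes $\theta_i$ on $T_i$ in the same way.

The moves (P) and (M) each glue a copy of $P_2$ to the link exterior along $T$. Write $a$ for relative slopes on $T$ before the move, and $a_1,a_2$ for relative slopes on the two components after the move. In (M), the second component is the new meridian. For (P), we have $h=\gamma=\gamma_i$, $\delta=\mu$ and $\delta_i=\mu_i$. For (M), we have $h=\mu=\mu_1=\gamma_2-\mu_2$, $\delta=\gamma$, $\delta_1=\gamma_1$ and $\delta_2=-\gamma_2$. This gives
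\begin{equation}\label{eq:coords}
\begin{array}{llll}
\text{(P):}&\quad\theta=1/a,&\quad\theta_1=1/a_1,&\quad\theta_2=1/a_2;\\[2pt]
\text{(M):}&\quad\theta=a,&\quad\theta_1=a_1,&\quad\theta_2=a_2/(1+a_2).
\end{array}
\end{equation}
Repeating (P) glues on a copy of $P_m$, with $\theta_i=1/a_i$ for all $i$.

\subsection{Descendants of L-space links}

Call a framing \emph{admissible} if every surgery whose relative slopes are all positive rational numbers is an L-space. Every sufficiently large framing of an L-space link is admissible. Indeed, the framing matrices involved are positive definite, so we may apply Lemma~\ref{lem:interval} between consecutive integers, one component at a time.

\begin{lem}\label{lem:descendants}
If $L$ and $L'$ are Alexander equivalent links with a common admissible framing, then the same holds for any two corresponding descendants. In particular, these are L-space links with the same $H$-function.
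\end{lem}
\begin{proof}
The claim is clear for (R). For (P) or (M), fill the other components along positive relative slopes, and call the result $M$. Every filling of $M$ with $0<\theta<\infty$ is an L-space. By~\eqref{eq:coords}, admissibility will follow if $M\cup P_2$, filled along any rational $\theta_1>0$ and $\theta_2\ge0$, is an L-space. The filled $P_2$ is a rational homology solid torus whose rational longitude has slope $\theta_1+\theta_2$, so the union is a rational homology sphere. If $\theta_2$ is an integer, then the filled $P_2$ is a solid torus, so the union is an L-space. The remaining cases follow from Lemma~\ref{lem:interval}.

The new linking numbers are determined by the old ones and the framing. Consider a sublink containing both new components. It arises by applying the move to an old sublink. By multiplicativity of Reidemeister torsion \cite{Tur}, its $\tau$ is, up to a unit, $(1-[h])$ times the image of the old $\tau$. Every other sublink is an old sublink, or the split union of an old sublink and an unknot. So Alexander equivalence is preserved, and the last claim follows from Lemma~\ref{lem:mod2}.
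\end{proof}

\subsection{The curves of $P_m$}

Given a slope $\sigma$, write $E_\sigma$ for the thin figure eight which follows a primitive lattice vector of that slope, with one lobe around each of its endpoints.

\begin{lem}\label{lem:eight}
The curve of $T^2\times I$, with sutures of slope $\sigma$ on one end, is $E_\sigma$.
\end{lem}
\begin{proof}
Take rows in a direction $h$ at distance one from $\sigma$. Adding sutures of slope $h$ gives the Hopf link exterior, for which $\SFH$ has dimension 4 and Euler characteristic $(1-[h])(1-[\sigma])$. So the curve meets two consecutive rows, in the two segments adjacent to each endpoint of a vector of slope $\sigma$. Filling along $h$ gives a product sutured solid torus, so by Proposition~\ref{prop:curves}(3) there are two strands. The two ends of a strand have the same sign, so the strands cross.
\end{proof}

Consequently, $(M;\sigma)$ and $(M';\sigma)$ match if and only if $E_\sigma$ is good.

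Write $P(\theta_1,\dots,\theta_m)$ for the piece $P_m$ with sutures of slope $\theta_i$ on $T_i$. Its curves are compact, because $H_1(T)$ injects into $H_1(P_m)$. From now on, rows are parallel to the fiber $h$.

With sutures of slope $h$ on $T$, this piece decomposes along vertical product annuli into $m$ copies of $T^2\times I$, the $i$th having sutures $h$ and $\theta_i$. Its sutured Floer homology is therefore the graded tensor product of theirs \cite{Juh2}; this is the K\"unneth formula for connected sums. Gradings lie in the same $H_1(T)$-orbit exactly when their $\delta_i$-coordinates differ by a common integer. Proposition~\ref{prop:curves}(2) and Lemma~\ref{lem:eight} thus give the following:

\begin{lem}\label{lem:rows}
Up to translation, the curves of $P(\theta_1,\dots,\theta_m)$ are indexed by the choices of relative vertical offsets of $E_{\theta_1},\dots,E_{\theta_m}$. The points of such a curve on a given row correspond to $m$-tuples of points of the $E_{\theta_i}$ on that row. Signs multiply, and the horizontal positions of the segments add, up to one overall constant.
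\end{lem}

We record the position of a segment by its midpoint, an element of $\frac12+\Z$.

\begin{lem}\label{lem:cross}
Suppose that $\theta_1$ and $\theta_2$ both have denominator $q\in\{1,2\}$ in lowest terms, and set $k=\theta_1+\theta_2\in\Z$. Then one curve of $P(\theta_1,\theta_2)$ is $E_h$. Another is the union of a translate of $E_{k+1/q}$ and a translate of $E_{k-1/q}$.
\end{lem}
\begin{proof}
By changing the section, we may assume that $k=0$. Each $E_{\theta_i}$ meets $q+1$ rows, so the non-empty curves are $\Gamma_{-q},\dots,\Gamma_q$, indexed by the offset.

Filling $T$ along $\delta$ gives $T^2\times I$ with parallel sutures on its two ends. By Lemma~\ref{lem:eight}, its sutured Floer homology has dimensions $1,2,1$ in three gradings. Successive gradings differ by the class of a suture, which changes the offset by $q$. So these gradings have offsets $-q,0,q$. By Proposition~\ref{prop:curves}(3), there are vertical lines $\ell$ and $\ell'$ such that
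\begin{equation}\label{eq:test}
\dim\HF(\Gamma_q,\ell)=2\qquad\text{and}\qquad\dim\HF(\Gamma_0,\ell')=4.
\end{equation}

By Lemma~\ref{lem:rows}, $\Gamma_q$ meets a single row, at the positions
\begin{equation}\label{eq:positions}
-\tfrac12,\quad\tfrac12,\quad\tfrac12,\quad\tfrac32.
\end{equation}
The ends of a cap lie on different segments. Hence, on each side of the row, one cap joins $-\frac12$ to $\frac12$ and one joins $\frac12$ to $\frac32$. Each cap has an end of multiplicity one, so the local systems are trivial. Thus $\Gamma_q$ is either $E_h$ or two small circles around punctures, and the latter contradicts~\eqref{eq:test}.

The curve $\Gamma_0$ meets each of the rows $0$ and $q$ at the positions~\eqref{eq:positions}. If $q=2$, it also meets row 1 in four points, all at $\frac12$. We claim that four strands join each pair of consecutive rows. For $q=2$, this holds because no cap can end on row 1. For $q=1$, filling $T$ along $h$ gives the connected sum of two product sutured solid tori, for which $\SFH$ has dimension 2. So there are four strands in all, and none of them lies in $\Gamma_{\pm1}$.

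As before, the caps now encircle the four punctures $(0,0)$, $(1,0)$, $(0,q)$ and $(1,q)$ individually, and the local systems are trivial. Pull the caps close to these punctures, and straighten the four paths from row 0 to row $q$. Then the only vertical line $x\in\frac12+\Z$ which can meet $\Gamma_0$ is $x=\frac12$, and it meets each path at most once. By~\eqref{eq:test}, it meets all four. So $\Gamma_0$ has two components, one following each diagonal of the rectangle.

Finally, the Euler characteristic of $\SFH(P(\theta_1,\theta_2);h)$ is
\[
(1-[h])^2(1-[\sigma_1])(1-[\sigma_2]),
\]
where $\sigma_i=q(\theta_ih+\delta_i)$. The part with offset 0 is $(1-[h])^2(1+[\delta]^q)$. So on both rows the two outer points have one sign, and the two inner points have the other. The path starting to the left of $(0,0)$ must therefore end to the right of $(1,q)$. This component is $E_{1/q}$, and by the same reasoning the other is $E_{-1/q}$.
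\end{proof}

The next lemma recovers Dehn fillings from sutures.

\begin{lem}\label{lem:line}
Let $M$ and $M'$ be a corresponding pair of pieces, and let $d\ge1$. Suppose that the curve of slope $\theta=-1/d$ has infinite order in $H_1(M)$. For $m\ge1$, let $Q_m$ be $P_m$ with sutures of slope $-2/(2dm+1)$ on every $T_i$. If all curves of all $Q_m$ are good, then the line of slope $-1/d$ is good.
\end{lem}
\begin{proof}
Set $j=dm$. The curve $E_{-2/(2j+1)}$ meets rows $0,\dots,2j+1$. It has two points at $-\frac12$ on each of the rows $1,\dots,j$, and two points at $-\frac32$ on each of the rows $j+1,\dots,2j$. Place the $i$th copy on rows $di-j$ through $di+j+1$, for $i=1,\dots,m$, and let $\Gamma_m$ be the corresponding curve of $Q_m$.

By Lemma~\ref{lem:rows}, $\Gamma_m$ meets rows $0$ through $dm+d+1$. On each row $y$ other than the two extreme ones, it has $2^m$ points. They all lie on the segment with position $-\lfloor(y-1)/d\rfloor$, up to an overall constant. These are the segments crossed by a line $\ell$ of slope $-1/d$. No cap ends on these rows. Hence $\Gamma_m$ consists of $2^m$ parallel copies of a long interval of $\ell$, closed up by caps on the extreme rows. These caps stay within a distance of $\ell$ which is independent of $m$.

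Fix $\xi$, and let $\Gamma$ be $\Gamma(M,\xi)$ or $\Gamma(M',\xi')$. By our hypothesis on $H_1(M)$, the curve $\Gamma$ is compact or is periodic in a direction transverse to $\ell$. So it meets any fixed neighborhood of $\ell$ in a bounded set. Take $m$ large, and translate $\Gamma_m$ along $\ell$ so that, for both choices of $\Gamma$, this set lies far from both ends of $\Gamma_m$ and between them.

The two sides of a bigon are homotopic and are in minimal position with the rows, so they cross the same sequence of segments. The segments which $\Gamma_m$ meets on its extreme rows are disjoint from $\Gamma$. Hence no bigon runs around an end of $\Gamma_m$. For the same reason, no components of $\Gamma$ and $\Gamma_m$ cobound an annulus. The Floer complex thus splits over the $2^m$ intervals, and
\[
\dim\HF(\Gamma,\Gamma_m)=2^m\dim\HF(\Gamma,\ell).
\]
Since $\Gamma_m$ is good and $\xi$ was arbitrary, $\ell$ is good.
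\end{proof}

\subsection{Proof of Theorem~\ref{thm:detect}}

\begin{proof}[Proof of Theorem~\ref{thm:detect}]
Call a set $S\subset\Q\cup\{\infty\}$ \emph{settled} if the exteriors of any two corresponding descendants of $L$ and $L'$ match, for every choice of sutures with relative slopes in $S$. By hypothesis, $\{\infty\}$ is settled.

To add a slope $a$ to a settled set $S$, we induct on the number of components carrying $a$, over all descendants at once. Pick one such component $K$, and let $M$ and $M'$ be the pieces obtained by erasing its sutures. If we apply a move to $K$, and give the resulting components sutures in $S$, then the two exteriors match by induction. We must deduce that the figure eight of relative slope $a$ is good for $M$ and $M'$. We add slopes in the following order, using~\eqref{eq:coords} throughout.

\emph{The slopes $0$ and $1$.} Apply (P), with $a_1=a_2=\infty$. By Lemma~\ref{lem:cross}, $E_h$ is good, so we may add $0$. Applying (R) then lets us add $1$.

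\emph{The slopes $-1$, $-\frac12$ and $-\frac13$.} Suppose that $1/k$ and $1/(k+1)$ lie in $S$, for an integer $k$. Apply (P), with $\theta_1=k$ and $\theta_2=0$. By Lemma~\ref{lem:cross}, a union $E_{k+1}\sqcup E_{k-1}$ is good. The first component is good, and hence so is the second. So we may add $1/(k-1)$. We do this for $k=0,-1,-2$.

\emph{The negative half-integers.} Suppose that $-j-\frac12\in S$, for an integer $j\ge0$. Apply (M), with $a_1=-j-\frac12$ and $a_2=-\frac13$. Then $\theta_1=-j-\frac12$ and $\theta_2=-\frac12$. By Lemma~\ref{lem:cross}, a union $E_{-j-1/2}\sqcup E_{-j-3/2}$ is good, so we may add $-j-\frac32$.

We obtain a settled set $S$ containing $\infty$ and all negative half-integers. We now perform the fillings. We prove the following statement by induction on $k$. Fill $K_1,\dots,K_k$ along $r_1,\dots,r_k$, replace each of $K_{k+1},\dots,K_n$ by any positive number of parallel copies with sutures in $S$, and give $J$ meridional sutures. Then the resulting manifold matches the one obtained from $L'$.

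The case $k=0$ holds because $S$ is settled. For the inductive step, fix the choices on $K_{k+1},\dots,K_n$, and let $M$ and $M'$ be the pieces in which the $k$th torus is left open. Since the surgery in the statement is a rational homology sphere, the $n$ filling curves are linearly independent in the first homology of the exterior of $L$. Taking parallel copies induces an injection on first homology, so the $k$th filling curve has infinite order in $H_1(M)$.

Set $d=\lambda_k-r_k\ge 1$. In the coordinates of (P), this filling curve has slope $\theta=-1/d$. Gluing on the piece $Q_m$ of Lemma~\ref{lem:line} replaces $K_k$ by $m$ parallel copies, with sutures of relative slope $-dm-\frac12\in S$. By induction, $M\cup Q_m$ and $M'\cup Q_m$ match for all $m$. By Lemma~\ref{lem:line}, the line of slope $-1/d$ is good, so the fillings match. The case $k=n$ is the theorem.
\end{proof}

\section{Proof of the main theorem}

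\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with the links constructed for Corollary~\ref{cor:KT}. They are Alexander equivalent L-space links. Give every component of both links the same positive framing $\lambda$, large enough to be admissible and to exceed every $r_i$. By Lemma~\ref{lem:descendants}, any two corresponding descendants are L-space links with the same linking numbers and the same $H$-function. The moves preserve connectedness of the graph of non-zero linking numbers, so these links are non-split.

Suppose that corresponding descendants always had the same Alexander graded $\HFLh$. By Theorem~\ref{thm:detect}, the supports of $\HFKh$ for the Kinoshita--Terasaka and Conway knots would have the same width. However, the extremal Alexander gradings are $\pm2$ for the first knot and $\pm3$ for the second \cite{OSmut}. Hence some pair of corresponding descendants satisfies the theorem.
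\end{proof}

\begin{rem}
The difference is not an artifact of the ordering or orientation of the components. Adding a meridian multiplies the Poincar\'e polynomial of $\HFLh$ by a fixed non-zero polynomial, so the move (M) preserves the conclusion of Theorem~\ref{thm:main}. Add meridians to every component, in large and widely separated numbers. Any reordering and reorientation which preserves the linking numbers then only permutes the meridians added to each component, and possibly reverses all orientations. Neither operation changes $\HFLh$.
\end{rem}

\begin{thebibliography}{DGST10}

\bibitem[Ago23]{Agol} I. Agol, \emph{Chainmail links and L-spaces}, arXiv:2306.10918.

\bibitem[BG16]{BG} M. Borodzik and E. Gorsky, \emph{Immersed concordances of links and Heegaard Floer homology}, arXiv:1601.07507.

\bibitem[BLZ22]{BLZ} M. Borodzik, B. Liu and I. Zemke, \emph{Lattice homology, formality, and plumbed L-space links}, arXiv:2210.15792.

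\bibitem[CZZ24]{CZZ1} D. Chen, I. Zemke and H. Zhou, \emph{L-space satellite operators and knot Floer homology}, preprint, 2024.

\bibitem[CZZ26]{CZZ2} D. Chen, I. Zemke and H. Zhou, \emph{The link surgery modules of 2-component L-space links}, arXiv:2601.00253.

\bibitem[Daw15]{Dawra} N. Dawra, \emph{On the link Floer homology of L-space links}, arXiv:1505.01100.

\bibitem[DGST10]{DGST} N. Dunfield, S. Garoufalidis, A. Shumakovitch and M. Thistlethwaite, \emph{Behavior of knot invariants under genus 2 mutation}, New York J. Math. \textbf{16} (2010).

\bibitem[GN15]{GN} E. Gorsky and A. N\'emethi, \emph{Lattice and Heegaard Floer homologies of algebraic links}, Int. Math. Res. Not. (2015).

\bibitem[HRW18]{HRW2} J. Hanselman, J. Rasmussen and L. Watson, \emph{Heegaard Floer homology for manifolds with torus boundary: properties and examples}, arXiv:1810.10355.

\bibitem[HRW24]{HRW1} J. Hanselman, J. Rasmussen and L. Watson, \emph{Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. \textbf{37} (2024).

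\bibitem[HSZ26]{HSZ} K. Hendricks, M. Stoffregen and I. Zemke, \emph{Link Floer homology, nonformality, and the Borromean rings}, arXiv:2608.25295.

\bibitem[HW15]{HW} J. Hanselman and L. Watson, \emph{A calculus for bordered Floer homology}, arXiv:1508.05445.

\bibitem[Juh06]{Juh1} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. \textbf{6} (2006).

\bibitem[Juh08]{Juh2} A. Juh\'asz, \emph{Floer homology and surface decompositions}, Geom. Topol. \textbf{12} (2008).

\bibitem[Lic64]{Lic} W. B. R. Lickorish, \emph{A finite set of generators for the homeotopy group of a 2-manifold}, Proc. Cambridge Philos. Soc. \textbf{60} (1964).

\bibitem[Liu14]{YLiu} Y. Liu, \emph{L-space surgeries on links}, arXiv:1409.0075.

\bibitem[Liu19]{BLiu} B. Liu, \emph{Heegaard Floer homology of L-space links with two components}, Pacific J. Math. \textbf{298} (2019).

\bibitem[LY21]{LY} Z. Li and F. Ye, \emph{$SU(2)$ representations and a large surgery formula}, preprint, 2021.

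\bibitem[MO10]{MO} C. Manolescu and P. Ozsv\'ath, \emph{Heegaard Floer homology and integer surgeries on links}, arXiv:1011.1317.

\bibitem[MP94]{MP} S. Matveev and M. Polyak, \emph{A geometrical presentation of the surface mapping class group and surgery}, Comm. Math. Phys. \textbf{160} (1994).

\bibitem[OS04]{OSmut} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology, genus bounds, and mutation}, Topology Appl. \textbf{141} (2004).

\bibitem[OS05]{OSlens} P. Ozsv\'ath and Z. Szab\'o, \emph{On knot Floer homology and lens space surgeries}, Topology \textbf{44} (2005).

\bibitem[Rub87]{Rub} D. Ruberman, \emph{Mutation and volumes of knots in $S^3$}, Invent. Math. \textbf{90} (1987).

\bibitem[Tur02]{Tur} V. Turaev, \emph{Torsions of 3-dimensional manifolds}, Progress in Mathematics 208, Birkh\"auser, 2002.

\bibitem[Zar09]{Zar} R. Zarev, \emph{Bordered Floer homology for sutured manifolds}, arXiv:0908.1106.

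\bibitem[Zib16]{Zib} C. Zibrowius, \emph{Kauffman states and Heegaard diagrams for tangles}, arXiv:1601.04915.

\end{thebibliography}

\end{document}
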